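\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{model}[lemma]{Model}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{\bf Higher-order approximation of empirical processes in time series:
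Donsker classes and the critical entropy exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a long-range dependent subordinated Gaussian time series, the empirical
distribution function regains the rate $\sqrt N$ once finitely many terms of its
Hermite expansion are subtracted. We ask for which classes of functions the
same is true. Assume only that the autocovariances are $\nu$-th power summable.
If the spectral measure is not purely singular, the sequential remainder process
converges for every class that is Donsker for independent data. For singular
spectral measures this fails when $\nu>2$. In that case convergence holds for
all classes with bracketing entropy $O(\eps^{-\beta})$, $\beta<4/\nu$, and the
exponent $4/\nu$ cannot be increased. In particular, the limit theorem of Betken
and D\"uker holds for every marginal distribution and without regular variation,
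and its excluded integer case is resolved.
\end{abstract}

\section{Introduction}

Consider observations $X_n=G(\xi_n)$, $n=1,\dots,N$, where $(\xi_n)$ is a
stationary standard Gaussian sequence with autocovariance function $\gamma$. Let
$F$ be their marginal distribution function and $F_N$ the empirical one. Suppose
that $\gamma(k)=k^{-D}L(k)$ with $D\in(0,1)$ and $L$ slowly varying. Then
$F_N-F$ is typically dominated by the first term of its Hermite expansion and is
of larger order than $N^{-1/2}$; see \citet{DT}. \citet[Theorem 4.1]{BD} show
that the part of the expansion consisting of the terms of order above $1/D$,
normalized by $\sqrt N$, converges to a Gaussian process, jointly in the time
and space parameters. They assume that $1/D\notin\NN$ and that $F$ is continuous
and strictly increasing.

Many statistics, such as $M$-estimators and weighted goodness-of-fit statistics,
require classes of functions other than indicators of half-lines. One would
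therefore like to know whether, after the lower-order terms are removed, the
whole empirical process theory of independent samples becomes available. We
answer this question under the single assumption $\sum_k|\gamma(k)|^\nu<\infty$.
\begin{itemize}
\item If the spectral measure has a nonzero absolutely continuous part, the
answer is yes. The remainder process is dominated, for each $N$, by the empirical
process of an independent sample, and it converges for \emph{every Donsker class}
(Theorem \ref{th:A}). This covers all linear processes, and all sequences with
$D>1/2$.
\item In general the answer is no, and we determine the entropy exponent at which
the theory breaks down. For $\nu>2$, bracketing entropy of order $\eps^{-\beta}$
suffices if $\beta<4/\nu$ (Theorem \ref{th:B}) and does not suffice if
$\beta>4/\nu$ (Theorem \ref{th:C}). In the model of \citet{BD} with $D<1/2$ the
threshold is $4D$, whereas for independent data it is $2$.
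\end{itemize}

Higher-order expansions of the empirical distribution function go back to
\citet{KS}. For function classes under long-range dependence, \citet{Bu} obtains
the first-order limit. When no terms have to be removed, \citet{CM} treat the
empirical distribution function, and \citet{Ar} and \citet{BH05} treat function
classes. The last two papers rely on moment inequalities of fixed order, so that
their conditions restrict a power of the bracketing numbers and not their
logarithm. For independent data, \citet{Os} needs only the integrability of the
square root of the logarithm. We know of no earlier result that reaches this
condition, or arbitrary Donsker classes, in the present setting.

For a single function, the limit theorem is that of \citet{BM}. Its functional
version was proved by \citet{NN} under a moment of order above two. The extra
moment was recently removed, by \citet{MPZ} under a non-determinism condition
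and by \citet{MZ} and \citet{BH26} in general. The last paper also gives the
higher-order expansion for a single function. The discrete-time functional
theorem of these papers is the case of a one-element class in our results.

Section \ref{se:prelim} fixes the setting, and Section \ref{se:HOA} introduces
the remainder process. Section \ref{se:main} states the results and outlines the
proofs. Section \ref{se:df} returns to distribution functions, and Section
\ref{se:concl} concludes. The proofs are in Appendices \ref{app:A}, \ref{app:B}
and \ref{app:C}.

\section{Preliminaries}\label{se:prelim}

\subsection{Setting}

\begin{model}\label{model}
Let $X_n=G(\xi_n)$, where $G$ is measurable and $\xi_n$, $n\in\ZZ$, is a
stationary Gaussian sequence with mean zero and variance one. For some real
$\nu\ge1$, the autocovariances $\gamma(k)=\E\xi_0\xi_k$ satisfy
\[
K:=\sum_{k\in\ZZ}|\gamma(k)|^\nu<\infty .
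\]
An integer $m\ge\nu$ is fixed.
\end{model}

We have $\gamma_*:=\sup_{k\ne0}|\gamma(k)|<1$, because $\gamma(k)\to0$ and
$|\gamma(k)|=1$ would imply $|\gamma(jk)|=1$ for all $j$. The spectral measure
$\sigma$, defined by $\gamma(k)=\int e^{ik\lambda}\sigma(d\lambda)$, is called
\emph{nonsingular} if its absolutely continuous part is nonzero. For $\nu\le2$
this is automatic, since $\sigma$ then has a square-integrable density.

\begin{example}
If $\gamma(k)=k^{-D}L(k)$ with $D\in(0,1)$ and $L$ slowly varying, Model
\ref{model} holds with $m=\lfloor1/D\rfloor+1$ and any $\nu\in(1/D,m]$.
Fractional Gaussian noise and FARIMA processes have a spectral density. Regular
variation alone does not guarantee one; see Theorem \ref{th:C}.
\end{example}

A function of $X_n$ is a function of $\xi_n$, so we index all processes by
functions on $\RR$. Let $\mu$ be the standard Gaussian measure, $\varphi$ its
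density, $\mu f=\int f\,d\mu$, and $\|f\|_r$ the norm of $L^r(\mu)$. By a
\emph{class} we mean a set $\cF$ of Borel functions that is bounded in $L^2(\mu)$
and has a countable subset from which each member can be approximated, by one
sequence, both pointwise and in $L^2(\mu)$. For independent standard normal
$Z_n$ put
\[
\alpha_N(f)=\frac1{\sqrt N}\sum_{n=1}^N\big(f(Z_n)-\mu f\big).
\]
The class is \emph{Donsker} if $\alpha_N$ converges weakly in $\ell^\infty(\cF)$
to a tight limit. The bracketing number $\mathcal N_{[\,]}(\eps,\cF)$ is the least
number of sets $\{f:f^-\le f\le f^+\}$ with $\|f^+-f^-\|_2\le\eps$ that cover
$\cF$. Weak convergence is understood as in \citet{VW}.

We write $[N]=\{1,\dots,N\}$ and $R=\sqrt{2\log N}$, where $N\ge2$. The letter
$C$ denotes constants that may depend on $\gamma$, $m$ and other fixed
parameters, but not on $N$.

\subsection{Gaussian subordination}

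Let $e_l=H_l/\sqrt{l!}$, $l\ge0$, be the orthonormal Hermite polynomials and
$c_l(f)=\mu(fe_l)$. They satisfy $|e_l(x)|\le e^{x^2/4}$; see \citet{In}. For
$0<\rho\le1$ let $T_\rho f(x)=\E f(\rho x+\sqrt{1-\rho^2}Z_1)$, so that
$c_l(T_\rho f)=\rho^lc_l(f)$. We use the following known results.
\begin{itemize}
\item[(G1)] Hypercontractivity: a variable $Y$ in the $l$-th Wiener chaos
satisfies $\|Y\|_r\le(r-1)^{l/2}\|Y\|_2$ for $r\ge2$.
\item[(G2)] \citet[Theorem 1]{CDP}: if $Y_1,\dots,Y_n$ are jointly Gaussian and
standard, and their covariance matrix has operator norm at most $r$, then
$\E\prod_i|g_i(Y_i)|\le\prod_i\|g_i\|_r$.
\item[(G3)] \citet{MSS}, with \citet{CCLV}: a Bessel sequence whose norms are
bounded away from zero is a finite union of Riesz sequences.
\item[(G4)] The little Grothendieck inequality \citep{Pi}: for a positive
semidefinite matrix $A$ there is a diagonal matrix $A'\succeq A$ with
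$\tr A'\le\frac\pi2\max\{y^\top Ay:y_i=\pm1\}$.
\end{itemize}

\section{Higher-order approximation}\label{se:HOA}

Write $f(\xi_n)-\mu f=L_n(f)+S_n(f)$, where
$L_n(f)=\sum_{l=1}^{m-1}c_l(f)e_l(\xi_n)$ is the lower-order term. The process of
interest is
\[
\bS_N(f,t)=\frac1{\sqrt N}\sum_{n=1}^{\lfloor Nt\rfloor}S_n(f),
\qquad f\in\cF,\ t\in[0,1].
\]
The variance of a sum of $j$ terms $S_n(f)$ with distinct indices is at most
$Kj\|f\|_2^2$. By \citet{BM}, and \citet{BT} for the vector form, the
finite-dimensional distributions of $\bS_N$ converge to those of a centered
Gaussian process $\bS$ with
\[
\Cov\big(\bS(f,t),\bS(g,u)\big)
=\min\{t,u\}\sum_{l\ge m}c_l(f)c_l(g)\sum_{k\in\ZZ}\gamma(k)^l .
\]
The question is whether
\begin{equation}\label{eq:conv}
\bS_N\overset{\mathcal D}{\longrightarrow}\bS
\quad\text{in }\ell^\infty(\cF\times[0,1]),\quad\text{with $\bS$ tight.}
\end{equation}

We record two estimates for later use. Every initial segment of $[N]$ is a union
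of dyadic intervals of distinct lengths. Hence, for arbitrary random variables
$Y_n$ and $r\ge1$,
\begin{equation}\label{eq:dyadic}
\Big\|\max_{k\le N}\Big|\sum_{n\le k}Y_n\Big|\Big\|_r
\le\sum_{j=0}^{\lceil\log_2N\rceil}2^{j/r}
\max_{|J|\le2N2^{-j}}\Big\|\sum_{n\in J}Y_n\Big\|_r ,
\end{equation}
where $J$ runs over intervals. Next, let $\eta_n$, $n\in I\subset[N]$, be jointly
Gaussian and standard with $\sum_{n'}|\E\eta_n\eta_{n'}|^m\le C$ for all $n$. Put
$W_l(\eta)=\max_k|\sum_{n\in I,\,n\le k}e_l(\eta_n)|$. Then, for $\rho<1$,
\begin{equation}\label{eq:W}
\sum_{l\ge m}\rho^l\E W_l(\eta)\le C\sqrt N,\qquad
\E W_l(\eta)\le CN^{1-1/(2m)}\quad(1\le l<m).
\end{equation}
Indeed, the sum of the $e_l(\eta_n)$ over $I\cap J$ has variance at most $C|J|$
if $l\ge m$. By H\"older's inequality its variance is at most $C|J|^{2-1/m}$ if
$1\le l<m$. Now apply (G1) and \eqref{eq:dyadic} with some $r>2$ for which
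$\rho\sqrt{r-1}<1$.

\section{Main results}\label{se:main}

\subsection{Statement}

\begin{theorem}\label{th:A}
Suppose that Model \ref{model} holds and that the spectral measure is
nonsingular. There is a constant $C=C(\gamma,m)$ such that, for every class $\cH$
and every $N\ge2$,
\begin{equation}\label{eq:compare}
\E\sup_{h\in\cH,\,t\in[0,1]}|\bS_N(h,t)|
\le C\Big(\E\sup_{h\in\cH}|\alpha_N(h)|+\sup_{h\in\cH}\|h\|_2\Big).
\end{equation}
Moreover, \eqref{eq:conv} holds for every Donsker class $\cF$.
\end{theorem}

\begin{remark}
If the $\xi_n$ are independent, $\bS_N(\cdot,1)$ differs from the ordinary
empirical process by a tight finite-dimensional term. So the Donsker classes are
exactly the classes for which \eqref{eq:conv} holds for all sequences covered by
Theorem \ref{th:A}.
\end{remark}

Theorem \ref{th:A} settles the case $\nu\le2$. For $\nu>2$ we have the following
two results.

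\begin{theorem}\label{th:B}
Suppose that Model \ref{model} holds with $\nu>2$, the spectral measure being
arbitrary. Then \eqref{eq:conv} holds for every class $\cF$ such that
\begin{equation}\label{eq:entropy}
\log\mathcal N_{[\,]}(\eps,\cF)\le A\eps^{-\beta},\qquad0<\eps\le1,
\end{equation}
for some $A<\infty$ and $0<\beta<4/\nu$.
\end{theorem}

\begin{theorem}\label{th:C}
Let $0<D<1/2$ and $\beta>4D$. There are a stationary standard Gaussian sequence
with $\gamma(k)\sim\kappa k^{-D}$, $\kappa>0$, and a countable class $\cF$ of
$[0,1]$-valued functions satisfying \eqref{eq:entropy}, such that for every $m$
\[
\sup_{f\in\cF}\bS_N(f,1)\longrightarrow\infty\quad\text{in probability.}
\]
\end{theorem}

\begin{remark}
Given $\nu>2$ and $\beta>4/\nu$, apply Theorem \ref{th:C} with $D$ slightly larger
than $1/\nu$. This shows that the exponent $4/\nu$ in Theorem \ref{th:B} is
optimal. For $\beta<2$ the class in Theorem \ref{th:C} is Donsker by \citet{Os}.
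Hence nonsingularity cannot be dropped from Theorem \ref{th:A}.
\end{remark}

\subsection{Proof}

We outline the arguments of the appendices and indicate the origin of their
ingredients.
\begin{enumerate}
\item If $\sigma$ is nonsingular, (G3) splits the time axis into finitely many
sets on which $(\xi_n)$ contains an independent white noise. \citet{FFN} used
such a decomposition, on one set of positive density, to study persistence. The
summands then split into a conditionally independent part and a smoothed part,
much as \citet{MPZ} split them into a martingale and a smoothed part. The main
observation is that the conditional laws of the $\xi_n$ add up to at most a
multiple of $N\mu$ on the whole range $[-R,R]$ of the sample. The classical
Poissonization device then gives \eqref{eq:compare} without any chaining.
\item If $\sigma$ is singular, $(\xi_1,\dots,\xi_N)$ can be extremely close to a
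subspace of dimension about $N^{2/\nu}$. A class of small entropy can then
contain, for each likely sample, a function concentrated near the sample points.
This gives Theorem \ref{th:C}.
\item For Theorem \ref{th:B} we use a one-sided version of the chaining of
\citet{Os}. At each level, a maximum over $e^p$ functions has to be bounded. For
$p\le N^c$ we use a moment expansion in the tradition of \citet{Ta} and
\citet{BS}, with control of the dependence on $p$. Unusually large values of the
envelope are handled by a Poisson-type bound.
\item The exponent $4/\nu$ comes from the range $p>N^c$. Lemma \ref{le:part}
partitions $[N]$ into about $p^{\nu/2-1}$ sets, in each of which \emph{any} $p$
of the variables are quantitatively linearly independent. Its proof adapts the
container method of \citet{BMS} and \citet{ST}, using Maurey's sampling argument
and the perceptron argument of Novikoff.
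\end{enumerate}

\section{Distribution functions and confidence bands}\label{se:df}

Let $G$ be real-valued and put $f_x=\1_{\{G\le x\}}$, $x\in[-\infty,\infty]$.
These functions form a class with $\mathcal N_{[\,]}(\eps)\le C\eps^{-2}$,
whatever the marginal distribution. Thus Theorem \ref{th:A} or Theorem \ref{th:B}
applies.

\begin{corollary}\label{co:df}
Under Model \ref{model}, $\bS_N(f_x,t)$ converges weakly to $\bS(f_x,t)$ in
$\ell^\infty([-\infty,\infty]\times[0,1])$.

Suppose in particular that $\gamma(k)=k^{-1/d}L(k)$ for an integer $d\ge2$, and
let $v_N=\sum_{|k|\le N}|\gamma(k)|^d$. If $v_N$ is bounded, the convergence holds
with $m=d$. Otherwise it holds with $m=d+1$, and in the same space
\[
\frac1{\sqrt{Nv_N}}\sum_{n=1}^{\lfloor Nt\rfloor}\sum_{l\ge d}c_l(f_x)e_l(\xi_n)
\overset{\mathcal D}{\longrightarrow}c_d(f_x)B(t),
\]
where $B$ is a standard Brownian motion.
\end{corollary}

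\begin{proof}
Only the last display needs a proof. The terms with $l>d$ contribute
$O_P(v_N^{-1/2})$ uniformly, by the first assertion. The sequence $v_N$ is slowly
varying and $\gamma$ is eventually positive. So the finite-dimensional
distributions of $(Nv_N)^{-1/2}\sum_{n\le Nt}e_d(\xi_n)$ converge to those of $B$,
by \citet[Theorem 1$'$]{BM}. By (G1), the increment of this process over an
interval $J$ of indices has fourth moment at most $C(|J|/N)^2$, which gives
tightness.
\end{proof}

For $\gamma(k)=k^{-D}L(k)$ and $1/D\notin\NN$, the choice $m=\lceil1/D\rceil$
gives Theorem 4.1 of \citet{BD} without its assumptions on $F$. If $z$ is a
continuity point of the law of $\sup_x|\bS(f_x,1)|$, the band
\[
F_N(x)-\frac1N\sum_{n=1}^NL_n(f_x)\pm\frac z{\sqrt N}
\]
contains $F(x)$ for all $x$ with limiting probability
$\PP(\sup_x|\bS(f_x,1)|\le z)$. Under the assumptions of Theorem \ref{th:A} the
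same is true for any Donsker class, including weighted indicators. As with the
intervals of \citet{BD}, computing such a band requires knowledge of the
lower-order terms.

\section{Conclusion and Discussion}\label{se:concl}

Once the lower-order terms are removed, a Gaussian sequence with nonsingular
spectral measure admits the same classes of functions as an independent one,
however strong its memory. If only the decay of the autocovariances is known, the
critical entropy exponent is $\min\{2,4/\nu\}$. We have not decided what happens
at the endpoint $\beta=4/\nu$ when $\nu>2$. Nor do we treat the effect of
estimating the lower-order terms.

\appendix

\section{Proofs of Theorems \ref{th:A}, \ref{th:B} and \ref{th:C}}\label{app:A}

\subsection{A criterion for tightness}\label{app:crit}

If $g$ is bounded, then $S_0(g)$ has a finite fourth moment. By
\citet[Theorem 1.1]{NN}, $\bS_N(g,\cdot)$ then converges in $D[0,1]$ to a multiple
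of Brownian motion. In view of Theorems 1.5.4 and 1.5.6 of \citet{VW},
\eqref{eq:conv} therefore follows once we find, for every $\eps>0$, a map $\pi$
from $\cF$ into a finite set of bounded functions with
\begin{equation}\label{eq:crit}
\limsup_{N\to\infty}\PP\Big(\sup_{f,t}|\bS_N(f-\pi f,t)|>\eps\Big)\le\eps .
\end{equation}

\subsection{Proof of Theorem \ref{th:A}}

By monotone convergence it suffices to prove \eqref{eq:compare} for finite $\cH$.
Put $\delta=\max_h\|h\|_2$ and $\bar h=\max_h|h|$, and let $\epsilon_n$ be
independent random signs. By symmetrization,
\[
M_N:=\E\max_h\Big|\sum_{n\le N}\epsilon_nh(Z_n)\Big|
\le\sqrt N\Big(2\E\max_h|\alpha_N(h)|+\delta\Big).
\]

\emph{Decomposition.} The measure $\sigma$ dominates a positive multiple of
Lebesgue measure on some set $E\subset[-\pi,\pi]$ of positive measure. Apply (G3)
to the functions $e^{in\lambda}\1_E(\lambda)$. We obtain $\tau\in(0,1)$ and a
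finite partition of $\ZZ$ such that $\Var(\sum x_n\xi_n)\ge\tau^2\sum x_n^2$ for
every $x$ supported in one part. It is enough to bound the contribution of the
intersection $I$ of one part with $[N]$.

On $I$ we may write $\xi_n=\rho\eta_n+\tau\zeta_n$, where $\rho^2+\tau^2=1$. Here
the $\zeta_n$ are independent standard normal variables, and $\eta$ is an
independent standard Gaussian family with
$\E\eta_n\eta_{n'}=\gamma(n-n')/\rho^2$ for $n\ne n'$. Thus \eqref{eq:W} applies
to $\eta$. Since $\E(h(\xi_n)\mid\eta)=T_\rho h(\eta_n)$,
\[
S_n(h)=\big(h(\xi_n)-T_\rho h(\eta_n)\big)+\sum_{l\ge m}\rho^lc_l(h)e_l(\eta_n)
-\sum_{l=1}^{m-1}c_l(h)\big(e_l(\xi_n)-\rho^le_l(\eta_n)\big).
\]
Consider the expected maximum, over $h$ and $t$, of the absolute partial sums of
each term. For the second term it is at most $C\delta\sqrt N$ by \eqref{eq:W}.
The same bound holds for the third by Doob's inequality, because given $\eta$ its
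summands are independent and centered. For the first, symmetrization and L\'evy's
inequality, applied given $\eta$, yield the bound
$4\E\max_h|\sum_{n\in I}\epsilon_nh(\xi_n)|$. It remains to show that this is at
most $CM_N$.

\emph{Observations outside $[-R,R]$.} Let $U=\{|x|>R\}$, so that $\mu(U)\le1/N$.
Such observations contribute at most $N\mu(\bar h\1_U)$. Restrict the expectation
defining $M_N$ to the disjoint events that $Z_n$ is the only sample point in $U$,
and apply Jensen's inequality to the other signs. This gives
\[
M_N\ge N\mu(\bar h\1_U)(1-1/N)^{N-1}\ge N\mu(\bar h\1_U)/e .
\]

\emph{Observations in $[-R,R]$.} By Mehler's formula, the law of $\xi_n$ given
$\eta$ has $\mu$-density $\sum_l\rho^le_l(\eta_n)e_l(x)$. For $|x|\le R$ we have
$|e_l(x)|\le\sqrt N$ for all $l$, and $|e_l(x)|\le CR^m$ for $l<m$. So on $[-R,R]$
the sum of these densities over $n\in I$ is at most
\[
NY:=N+CR^m\sum_{l=1}^{m-1}W_l(\eta)+\sqrt N\sum_{l\ge m}\rho^lW_l(\eta),
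\]
and $\E Y\le C$ by \eqref{eq:W}.

Condition on $\eta$. Replace each pair $(\epsilon_n,\xi_n)$ by a Poisson$(1)$
number of independent copies of it. By Jensen's inequality, applied given the
first copies, the original expected maximum is at most $(1-e^{-1})^{-1}$ times the
new one. The new points in $[-R,R]$ form a Poisson process with intensity at most
$YN\mu$, marked with independent signs. Adding an independent process of this kind
can only increase the expected maximum, so we may take the intensity to be
$YN\mu$. The sum is then $\sum_{j\le N'}\epsilon_jh(Z_j)$ with $N'$ an independent
Poisson$(YN)$ variable. Splitting it into blocks of length $N$ bounds the expected
maximum by $M_N\E\lceil N'/N\rceil\le(Y+1)M_N$. Integrating over $\eta$ proves
\eqref{eq:compare}.

\emph{Convergence.} Let $\cF$ be Donsker and
$\cF_\delta=\{f-g:f,g\in\cF,\ \|f-g\|_2<\delta\}$. By
\citet[Corollary 2.3.12]{VW}, $\cF$ is totally bounded in $L^2(\mu)$ and
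\[
\lim_{\delta\to0}\limsup_{N\to\infty}\E\sup_{h\in\cF_\delta}|\alpha_N(h)|=0 .
\]
Choose $f_1,\dots,f_J\in\cF$ such that each $f\in\cF$ has
$\|f-f_j\|_2<\delta$ for some $j=j(f)$. Choose bounded $g_j$ with
$\|f_j-g_j\|_2\le\delta/J$, and put $\pi f=g_{j(f)}$. Applying \eqref{eq:compare}
to $\cF_\delta$ and to each of the functions $f_j-g_j$ gives \eqref{eq:crit} for
small $\delta$. \qed

\subsection{Proof of Theorem \ref{th:B}}\label{app:proofB}

By \eqref{eq:entropy}, $\cF$ has an envelope $\bar f\in L^2(\mu)$. Fix $\theta$
and $b>0$ with
\begin{equation}\label{eq:b}
\frac\nu4<\theta<\frac1\beta,\qquad b<\frac1{4m},\qquad
1+5b\nu<\frac{2(1-2b)}{1+\gamma_*}.
\end{equation}
Note that $\theta>1/2$. For a large constant $A'$, an integer $k_0$ and $k\ge k_0$
put
\begin{equation}\label{eq:levels}
\delta_k=2^{-k},\quad p_k=2\lceil A'2^{\beta k}\rceil,\quad
a_k=\sqrt N\delta_kp_k^{-\theta},\quad k_1=k_0+\lceil\log_2\sqrt N\rceil .
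\end{equation}
We take $k_0$ large and then let $N\to\infty$. Since $\beta<2$, we have
$p_{k_1}\le N$ eventually. Intersecting the brackets given by \eqref{eq:entropy}
produces nested brackets $f_k^-\le f\le f_k^+$ inside $[-\bar f,\bar f]$, as
required in Lemma \ref{le:chain}.

\emph{Truncation.} Choose $\eps_N\to0$ with $\eps_N\ge N^{-b}$ and
$N\mu(\bar f>\eps_N\sqrt N)\to0$. Let
\[
A_N=\{|x|\le R,\ \bar f\le N^{1/2-b}\},\qquad
E_N=\{|x|\le R,\ N^{1/2-b}<\bar f\le\eps_N\sqrt N\},
\]
and let $U_N$ be the rest of $\RR$. Then $N\mu(U_N)\to0$ and
$\mu(E_N)\le CN^{2b-1}$. With probability tending to one no observation lies in
$U_N$, and $\sqrt N\mu(\bar f\1_{U_N})\to0$ by the Cauchy--Schwarz inequality. If
$|g|\le\bar f\1_{A_N^c}$ and $l<m$, then
\[
|c_l(g)|\le\|\bar f\|_2\|e_l\|_{1/b}\,\mu(A_N^c)^{1/2-b}\le CN^{2b-1/2}.
\]
By \eqref{eq:W} and \eqref{eq:b}, $N^{-1/2}\sum_{n\le Nt}L_n(g)=o_P(1)$ uniformly
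in such $g$ and in $t$. Hence, uniformly in $f$ and $t$,
\begin{equation}\label{eq:split}
\bS_N(f,t)=\bS_N(f\1_{A_N},t)
+\frac1{\sqrt N}\sum_{n\le Nt}\big(f\1_{E_N}(\xi_n)-\mu(f\1_{E_N})\big)+o_P(1).
\end{equation}

\emph{The second term in \eqref{eq:split} is negligible.} Let $P$ be the
restriction to $[N]\times E_N$ of the product of the uniform law on $[N]$ and
$\mu$. For $h$ on this set, extended by zero, put
$Z^0(h)=N^{-1/2}\sum_nh(n,\xi_n)-\sqrt NPh$. Consider the functions
\[
g(n,x)=\bar f(x)\pm\1_{\{n\le Nt\}}f(x),\qquad f\in\cF,\ t\in[0,1].
\]
A time grid with $O(\eps^{-2})$ points shows that they satisfy \eqref{eq:entropy}
in $L^2(P)$, with a constant independent of $N$. For large $N$ they all lie in the
bracket $[0,2\bar f]$, whose $L^2(P)$-size is at most $\delta_{k_0}$ and whose
height is at most $a_{k_0}$. We take this as the bracket of level $k_0$.

Apply Lemma \ref{le:chain} to $Z(h)=\1_{\Omega_N'}\max\{Z^0(h),0\}$, with
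$\Omega_N'$ from Lemma \ref{le:sparse}. Condition (i) is clear. For (ii), use
Lemma \ref{le:sparse} with $a=a_{k-1}$ and $\delta=2\delta_k$, which gives the
bound $C\delta_k(p_k^{1-\theta}+1+p_k^\theta)\le C\delta_kp_k^\theta$. As $k_0$
is arbitrary, $\sup_g\max\{Z^0(g),0\}=o_P(1)$. Also
$Z^0(\bar f)=\bS_N(\bar f\1_{E_N},1)+o_P(1)=o_P(1)$, because
$\|\bar f\1_{E_N}\|_2\to0$. Subtracting, and using both signs in $g$, proves the
claim.

\emph{A bound for small families.} Take $M$ and $c$ from Lemma \ref{le:small} with
$\eps=b/4$, and decrease $c$ so that $c\le\beta b/4$. The functionals
$c_0,\dots,c_{M-1}$ are linearly independent on $T_{1/2}L^\infty$. So this space
contains $\psi_0,\dots,\psi_{M-1}$ with $c_j(\psi_l)=\1_{\{j=l\}}$ for $j,l<M$. By
\eqref{eq:W}, $\E\max_t|\bS_N(\psi_l,t)|\le C$. Write
$h=f+\sum_{l<M}c_l(h)\psi_l$, and apply Lemma \ref{le:small} and \eqref{eq:dyadic}
with $r=p$ to $f$. A maximum over $e^p$ functions costs a factor $e$ in $L^p$.
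We obtain
\begin{equation}\label{eq:smallmax}
\E\max_{h\in\cH,\,t}|\bS_N(h,t)|\le C\big(\sqrt p\,\delta+N^{-b/4}\big)
\end{equation}
for even $p\in[4/b,N^c]$ and every family $\cH$ of at most $e^p$ functions with
$\|h\|_2\le\delta$ and $\|h\|_\infty\le2N^{1/2-b}$.

\emph{The first term in \eqref{eq:split}.} Let $\Omega_N$ be the event of Lemma
\ref{le:large} for $5\eps=c(\theta-\nu/4)$, intersected with the event
\[
\sum_{l=1}^{m-1}W_l(\xi)\max_{|x|\le R}|e_l(x)|\le N .
\]
By \eqref{eq:W}, $\PP(\Omega_N)\to1$. Apply Lemma \ref{le:chain} with $P$ the
restriction of $\mu$ to $A_N$, with $a=2N^{1/2-b}$, and with
$Z(h)=\1_{\Omega_N}\max_t|\bS_N(h,t)|$.

For $h\ge0$ supported in $A_N$, we have
$\max_t|\sum_{n\le Nt}(\mu h+L_n(h))|\le2N\mu h$ on $\Omega_N$. This gives (i).
If $p_k\le N^c$, then $\delta_k\ge p_k^{-1/\beta}\ge N^{-b/4}$, and (ii) follows
from \eqref{eq:smallmax}. If $p_k>N^c$, Lemma \ref{le:large} gives the bound
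\[
CN^{5\eps}\delta_k\big(p_k^{\nu/4}+p_k^{\nu/2-\theta}\big)
\le CN^{5\eps}\delta_kp_k^{\nu/4}\le C\delta_kp_k^\theta ,
\]
which is again (ii). Therefore, with $C$ independent of $k_0$,
\[
\limsup_{N\to\infty}\E^*\Big[\1_{\Omega_N}\sup_{f,t}
\big|\bS_N\big((f-f_{k_0}^-)\1_{A_N},t\big)\big|\Big]
\le C2^{-k_0(1-\beta\theta)} .
\]
Finally, for each of the finitely many functions $f_{k_0}^-$ choose a bounded
function $\pi f$ within distance $\delta$ of it in $L^2(\mu)$. By
\eqref{eq:smallmax} with fixed $p$,
\[
\limsup_{N\to\infty}\E\max_t|\bS_N(f_{k_0}^-\1_{A_N}-\pi f,t)|\le C\delta .
\]
Choosing first $k_0$ and then $\delta$ proves \eqref{eq:crit}. \qed

\subsection{Proof of Theorem \ref{th:C}}

\emph{The sequence.} Choose $\alpha\in(2D,1)$ with $2\alpha<\beta$, and
$b\in(D,\alpha/2)$. There is a symmetric probability measure $\omega$ on $[-1,1]$
with $|\hat\omega(u)|\le C|u|^{-b}$ whose support can be covered by
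$C\eps^{-\alpha}$ intervals of length $\eps$, for all $\eps\le1$. One may take a
symmetrized and rescaled Brownian image of the natural measure on a Cantor set of
dimension in $(b,\alpha/2)$. The Fourier decay is proved in
\citet[Chapter 17]{Ka}, and the covering bound follows from the H\"older
continuity of Brownian paths.

Let $t_j=e^{-\sqrt j}$, let $\omega_j$ be the image of $\omega$ under
$\lambda\mapsto t_j\lambda$, and take the spectral measure
\[
\sigma=\sum_{j\ge0}(t_j^D-t_{j+1}^D)\,\omega_j .
\]
Put $\bar t=t_j$ for $t\in(t_{j+1},t_j]$. Then $\bar t\ge t$, and $\bar t/t\to1$
as $t\to0$. Substituting $u=kt$ and using dominated convergence, we get
\[
k^D\gamma(k)=k^D\int_0^1\hat\omega(k\bar t)Dt^{D-1}dt
\longrightarrow\kappa:=D\int_0^\infty\hat\omega(u)u^{D-1}du .
\]
Here $\kappa>0$, because for $0<s\le1$ and $|\lambda|\le1$
\[
\int_0^\infty e^{-su}\cos(\lambda u)u^{D-1}du
=\Gamma(D)\operatorname{Re}(s+i\lambda)^{-D}\ge2^{-D}\Gamma(D)\cos(\pi D/2).
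\]

\emph{Low dimension.} The support of $\sigma$ is covered by $CN^\alpha\log^2N$
intervals of radius $1/N$. In the spectral representation of $\xi_n$, $n\le N$,
replace $e^{in\lambda}$ on each of them by its Taylor polynomial of degree
$\lceil\log N\rceil$ at the center $\lambda_i$. For large $N$ the error is at most
$N^{-5}$. The real and imaginary parts of the corresponding sequences
$(n^je^{in\lambda_i})_{n\le N}$ span a subspace $V\subset\RR^N$ of dimension at
most $CN^\alpha\log^3N$. The vector $(\xi_1,\dots,\xi_N)$ has expected squared
distance at most $N^{-9}$ from $V$.

Let $\mathcal Y_N$ be a minimal $\frac12N^{-3}$-net of the ball of radius $N$ in
$V$. Then $\log|\mathcal Y_N|\le CN^\alpha\log^4N$. With probability tending to
one, some $y\in\mathcal Y_N$ satisfies $\max_n|\xi_n-y_n|\le N^{-3}$.

\emph{The class.} Choose $s\in(0,1/2)$ with $2\alpha/(1-2s)<\beta$. For large $N$
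and $y\in\mathcal Y_N$, let $f_y$ equal $N^{s-1/2}$ on
$\bigcup_n[y_n-N^{-3},y_n+N^{-3}]$ and zero elsewhere. Let $\cF$ consist of all
these functions. Those with $N^{s-1/2}\le\eps$ lie in the single bracket
$[0,\eps]$. The others have $N\le\eps^{-2/(1-2s)}$, so their number is at most
$\exp(C\eps^{-\beta})$. This proves \eqref{eq:entropy}.

For the vector $y$ found above, $N^{-1/2}\sum_{n\le N}f_y(\xi_n)=N^s$. Since
$|c_l(f_y)|\le\|f_y\|_2\le N^{-1}$, the terms of order $l<m$ contribute
$O_P(N^{-1/2})$. Thus $\bS_N(f_y,1)=N^s+o_P(1)$ on an event of probability tending
to one. \qed

\section{Technical results and their proofs}\label{app:B}

We keep the assumptions of Theorem \ref{th:B} and the notation of Appendix
\ref{app:proofB}. All statements are for sufficiently large $N$.

\begin{lemma}\label{le:chain}
Let $P$ be a measure of mass at most one and $\mathcal G$ a set of functions.
Suppose that each $g\in\mathcal G$ has brackets
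$g_{k_0}^-\le g_{k_0+1}^-\le\dots\le g\le\dots\le g_{k_0+1}^+\le g_{k_0}^+$ whose
widths $\Delta_k=g_k^+-g_k^-$ satisfy $\|\Delta_k\|_{L^2(P)}\le\delta_k$ and
$\Delta_{k_0}\le a\le a_{k_0}$. Suppose also that there are at most $e^{p_k}$
different sequences $(g_j^-,g_j^+)_{j\le k}$. Let $Z\ge0$ be a random subadditive
functional on bounded nonnegative functions such that
\begin{itemize}
\item[(i)] $Z(h)\le Z(h')+4\sqrt NPh'$ whenever $0\le h\le h'$;
\item[(ii)] $\E\max_{h\in\cH}Z(h)\le C\delta_kp_k^\theta$ for $k_0<k\le k_1$ and
every family $\cH$ of at most $e^{p_k}$ functions with
$0\le h\le\min\{a,a_{k-1}\}$ and $\|h\|_{L^2(P)}\le2\delta_k$.
\end{itemize}
Then $\E^*\sup_gZ(g-g_{k_0}^-)\le C2^{-k_0(1-\beta\theta)}$.
\end{lemma}

\begin{proof}
Let $B_k=\{\Delta_j\le a_j\text{ for }k_0\le j\le k\}$, so that $B_{k_0}$ is the
whole space. Then
\[
g-g_{k_0}^-=\sum_{k=k_0+1}^{k_1}(g_k^--g_{k-1}^-)\1_{B_{k-1}}
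+\sum_{k=k_0+1}^{k_1}(g-g_k^-)\1_{B_{k-1}\setminus B_k}
+(g-g_{k_1}^-)\1_{B_{k_1}},
\]
and all terms are nonnegative. The $k$-th term of the first sum ranges over a
family as in (ii). So do $\Delta_k\1_{B_{k-1}\setminus B_k}$ and
$\Delta_{k_1}\1_{B_{k_1}}$, which dominate the remaining terms. Replacing those
terms by these majorants costs, by (i), four times
\[
\sqrt NP(\Delta_k\1_{B_{k-1}\setminus B_k})\le\sqrt N\delta_k^2/a_k
=\delta_kp_k^\theta
\qquad\text{and}\qquad\sqrt NP\Delta_{k_1}\le\delta_{k_0},
\]
respectively. The total is at most $C\sum_{k\ge k_0}\delta_kp_k^\theta$.
\end{proof}

\begin{lemma}\label{le:sparse}
There are events $\Omega_N'$ with $\PP(\Omega_N')\to1$ such that, for $p\ge1$ and
every family $\cH$ of at most $e^p$ functions on $[N]\times E_N$ with
$0\le h\le a$ and $\|h\|_{L^2(P)}\le\delta$,
\[
\E\Big[\1_{\Omega_N'}\max_{h\in\cH}\max\{Z^0(h),0\}\Big]
\le C\Big(\frac{pa}{\sqrt N}+\delta+\frac{\sqrt N\delta^2}a\Big).
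\]
\end{lemma}

\begin{proof}
Call $B\subset[N]$ separated if $|B|\le N^{3b}$ and $|\gamma(n-n')|\le N^{-5b}$
for distinct $n,n'\in B$. Let $\Omega_N'$ be the event that
$\{n\le N:\xi_n\in E_N\}$ is separated. The expected size of this set is at most
$CN^{2b}$. There are at most $KN^{1+5b\nu}$ pairs with $|\gamma(n-n')|>N^{-5b}$.
By (G2), each such pair of distinct indices lies in the set with probability at
most $\mu(E_N)^{2/(1+\gamma_*)}$. So $\PP(\Omega_N')\to1$ by \eqref{eq:b}.

If $B$ is separated, the covariance matrix of $(\xi_n)_{n\in B}$ is within
$N^{-2b}$ of the identity in operator norm. On $[-R,R]^B$, the density of this
vector with respect to $\mu^{\otimes B}$ is therefore at most
\[
(1-N^{-2b})^{-|B|/2}\exp(N^{-2b}|B|R^2/2)\le(1+N^{-b})^{|B|}.
\]
Expand $\prod_n\big(1+(e^{h(n,\xi_n)/a}-1)\big)$ as a sum over subsets $B$. All
terms are nonnegative, and on $\Omega_N'$ only separated sets contribute. Since
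$e^x-1\le x+x^2$ on $[0,1]$,
\[
\E\Big[\1_{\Omega_N'}\exp\Big(\frac1a\sum_nh(n,\xi_n)\Big)\Big]
\le\exp\Big((1+N^{-b})N\Big(\frac{Ph}a+\frac{\delta^2}{a^2}\Big)\Big).
\]
Moreover $N^{1-b}Ph\le N^{1-b}\mu(E_N)^{1/2}\delta\le C\sqrt N\delta$. Sum the
resulting bound on $\E\1_{\Omega_N'}\exp(\sqrt NZ^0(h)/a)$ over $\cH$, and use
Jensen's inequality.
\end{proof}

\begin{lemma}\label{le:small}
For each $\eps>0$ there are $M\ge m$ and $c>0$ such that
\[
\Big\|\sum_{n\in I}f(\xi_n)\Big\|_p
\le C\big(\sqrt{p|I|}\,\|f\|_2+N^\eps\|f\|_\infty\big)
\]
for all $I\subset[N]$, all even $p\le N^c$, and all bounded $f$ with $c_l(f)=0$
for $l<M$.
\end{lemma}

\begin{proof}
Assume $\|f\|_\infty=1$, and put $\delta=\max\{\|f\|_2,1/N\}$ and $v=|I|\delta^2$.
Let $\vartheta=N^{-\eps/(10m)}$ and $c=\eps/(40m)$, so that
$p\le\vartheta^{-1/4}$. Choose $M\ge2m$ with $2N\vartheta^{M/4}\le1$.

Regard the $\xi_n$ as unit vectors of a Hilbert space, and write $\Pi_V$ for the
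orthogonal projection onto a subspace $V$. The vectors $\xi_n^{\otimes m}$ have
Gram matrix $(\gamma(n-n')^m)$, whose norm is at most $K$. Hence
$\sum_n\|\Pi_V\xi_n\|^{2m}\le K(\dim V)^m$. If $\dim V\le p$, at most
$\Lambda:=Kp^m\vartheta^{-2m}$ indices therefore have
$\|\Pi_V\xi_n\|>\vartheta$. Note that $(2p\Lambda)^3\le N^\eps$.

\emph{Classification.} Fix $(n_1,\dots,n_p)\in I^p$, and join the positions $i$
and $j$ if $|\gamma(n_i-n_j)|>\vartheta$. List the positions of all components of
size at least three, one component after another. Do this so that each position
except the first of its component, its \emph{root}, is joined to an earlier one.
Then, as long as possible, append a position $i$ with
$\|\Pi_V\xi_{n_i}\|>\vartheta$, where $V$ is the span of the variables already
listed. The final list is the \emph{core}. Given the earlier entries, a position of
the core that is not a root has at most $\Lambda$ possible values. The positions
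outside the core form whole components, which are \emph{singles} or \emph{pairs}.

\emph{One tuple.} Put $z_i=1$ on the core, $z_i=\vartheta^{-1/4}$ for singles, and
$z_i=z_j=\max\{1,|2\gamma(n_i-n_j)|^{-1/4}\}$ for a pair $\{i,j\}$. Take the
covariance matrix of an orthonormal basis of the span of the core, with $z=1$,
together with the distinct variables outside the core. Multiply each off-diagonal
entry by the two corresponding factors $z$. The result is within
$p\vartheta^{1/2}\le\vartheta^{1/4}$, in operator norm, of a block diagonal matrix
with eigenvalues at least $\min\{1-\gamma_*,1/2\}$. So it is a covariance matrix.

Consequently $(\xi_{n_i})_i$ has the law of
$(\xi_i'/z_i+(1-z_i^{-2})^{1/2}\zeta_i)_i$, where $\xi'$ is a Gaussian vector with
standard marginals and the $\zeta_i$ are independent standard normal variables,
independent of $\xi'$. Thus
\[
\E\prod_if(\xi_{n_i})=\E\prod_iT_{1/z_i}f(\xi_i').
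\]
In the core, keep the first two factors of each component of size at least three,
and bound all other factors by one. The variables that remain form blocks of size
at most two, with correlations at most $\vartheta^{1/2}$ between blocks. So (G2)
applies with $r=2+\vartheta^{1/4}$. Interpolation between $L^2$ and $L^\infty$
gives $\|T_{1/z_i}f\|_r\le(z_i^{-M}\delta)^{2/r}\le2z_i^{-M}\delta$. Hence
$|\E\prod_if(\xi_{n_i})|$ is at most the product of $2z_i^{-M}\delta$ over the
retained positions.

\emph{Summation.} There are $3^p$ ways to declare each position to be in the core,
a single, or in a pair. Summing over its value, a single contributes at most
$2N\vartheta^{M/4}\le1$. A pair, including the choice of the partner, contributes
at most
\[
4p\delta^2\sum_{n,n'\in I}\min\{1,2|\gamma(n-n')|\}^{M/2}\le Cpv .
\]
A core of size $s$ has at most $(2p)^s$ orderings with marked roots. If it has $j$
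roots, then $3j\le s$, and the sum over its values is at most $(4v)^j\Lambda^s$.
Because $s\le3(s-2j)$,
\[
(2p\Lambda)^s(4v)^j\le(2\sqrt v)^{2j}N^{\eps(s-2j)}\le(2\sqrt v+N^\eps)^s .
\]
Altogether $\E(\sum_{n\in I}f(\xi_n))^p\le C^p(\sqrt{pv}+N^\eps)^p$, which proves
the lemma.
\end{proof}

\begin{lemma}\label{le:large}
Let $\eps>0$. On an extension of the probability space there are events
$\Omega_N$ with $\PP(\Omega_N)\to1$ and the following property. Let
$p\in[\log N,N]$ be even, and let $\cH$ consist of at most $e^p$ functions
supported in $[-R,R]$ with $\|h\|_2\le\delta$ and $\|h\|_\infty\le a$. Then
\[
\E\Big[\1_{\Omega_N}\max_{h\in\cH,\,t}|\bS_N(h,t)|\Big]
\le N^{5\eps}\big(p^{\nu/4}\delta+p^{\nu/2}aN^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
\emph{Removing a smooth part.} Divide $[-R,R]$ into $\lceil2RN^{3\eps}\rceil$
equal cells. Write $h=h^\circ+f$, where on each cell $h^\circ$ is the
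$L^2(dx)$-projection of $h$ onto the polynomials of degree less than $M$. Here $M$
is a large constant depending on $\eps$. Since $\varphi$ varies by a factor
$1+o(1)$ on each cell, $\|h^\circ\|_2\le2\delta$ and $\|f\|_2\le2\delta$. Also
$\|f\|_\infty\le Ca$.

All $h^\circ$ lie in one space of dimension at most $N^{4\eps}$. Apply
\eqref{eq:dyadic} with $r=2$ to each element of an orthonormal basis of this
space. It follows that the $h^\circ$ contribute at most $CN^{4\eps}\delta\log N$.

For any union $J$ of cells and any smooth $\psi$, Taylor's formula gives
\[
\Big|\int_Jf\psi\,dx\Big|\le CaRN^{-3\eps M}\|\psi^{(M)}\|_\infty .
\]
For large $M$ this has two consequences. First, $|c_l(f)|\le aN^{-2}$ for $l<m$,
so we may replace $S_n(f)$ by $f(\xi_n)$. Second,
\begin{equation}\label{eq:osc}
|\E(f\1_J)(Y)|\le a/N
\end{equation}
for every normal variable $Y$ with standard deviation at least $N^{-2\eps}$.

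\emph{Localization.} Write $\xi_n=\rho\eta_n+R^{-2}\zeta_n$, where
$\rho^2=1-R^{-4}$ and $\eta,\zeta$ are independent copies of the sequence $\xi$.
Let $J_n$ be the union of the cells within distance $1/R$ of $\rho\eta_n$, and put
$f_n=f\1_{J_n}$. A given cell $J$ lies in $J_n$ with probability at most
$C\min_J\varphi$. By Markov's inequality, with probability tending to one,
\begin{equation}\label{eq:cells}
\#\{n\le N:J\subset J_n\}\le N^{1+4\eps}\min_J\varphi\qquad\text{for every cell }J.
\end{equation}
Let $\Omega_N$ be the event that \eqref{eq:cells} holds and
$\max_{n\le N}|\zeta_n|\le R$. On $\Omega_N$ we have $f(\xi_n)=f_n(\xi_n)$ for all
$n\le N$. From now on we condition on an $\eta$ satisfying \eqref{eq:cells}, so
that $\sum_n\int f_n^2\,dx\le4N^{1+4\eps}\delta^2$, and we bound the sums of the
$f_n(\xi_n)$ with no restriction on $\zeta$.

\emph{Moments.} Fix $k\le N$. Let $I$ be the intersection of $[k]$ with one of the
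$q\le N^\eps p^{\nu/2-1}$ sets given by Lemma \ref{le:part}. Consider a tuple in
$I^p$, its set $B$ of distinct entries, and the covariance matrix $\Gamma_B$ of
$(\zeta_n)_{n\in B}$. Lemma \ref{le:part} shows that $\Gamma_B$ is invertible and
that, for every vector $y$ of signs,
\[
y^\top\Gamma_B^{-1}y=\sup_{x\ne0}\frac{(x^\top y)^2}{x^\top\Gamma_Bx}\le pN^{2\eps}.
\]
By (G4), $\Gamma_B\succeq\operatorname{diag}(\tau_n^2)$ for numbers with
$\sum_{n\in B}\tau_n^{-2}\le2pN^{2\eps}$. Call $n$ exceptional if
$\tau_n^2<N^{-3\eps}$. At most $2pN^{-\eps}$ indices are exceptional.

Given a further Gaussian vector, the $\xi_n$, $n\in B$, are independent and normal
with standard deviations $R^{-2}\tau_n$. These are at least $N^{-2\eps}$ unless
$n$ is exceptional. The conditional expectation of $\prod_if_{n_i}(\xi_{n_i})$
therefore factorizes. An index $n$ of multiplicity $j$ contributes, in absolute
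value, at most
\begin{itemize}
\item $(Ca)^j$, if $n$ is exceptional;
\item $a/N$, if $n$ is not exceptional and $j=1$, by \eqref{eq:osc};
\item $(Ca)^{j-2}N^{2\eps}\int f_n^2\,dx$, if $n$ is not exceptional and $j\ge2$.
\end{itemize}
The \emph{pattern} of the tuple is the partition of its positions according to
equal values, with the exceptional blocks marked. There are at most $3^pp^{p-i}$
patterns with $i$ unmarked blocks of size at least two, since each position either
begins a block or points to the beginning of one. The values of the exceptional
blocks can be chosen in at most $N^{2pN^{-\eps}}\le2^p$ ways. With
$v_I=N^{2\eps}\sum_{n\in I}\int f_n^2\,dx$, we conclude that
\[
\E\Big[\Big(\sum_{n\in I}f_n(\xi_n)\Big)^p\,\Big|\,\eta\Big]
\le C^p\sum_{i\le p/2}p^{p-i}v_I^ia^{p-2i}\le C^p(\sqrt{pv_I}+pa)^p .
\]
Now add the $q$ sets, using $\sum_Iv_I\le4N^{1+6\eps}\delta^2$. The conditional
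$L^p$-norm of $\sum_{n\le k}f_n(\xi_n)$ is then at most
\[
C\big(\sqrt{pq}\,N^{1/2+3\eps}\delta+pqa\big)
\le CN^{4\eps}\big(\sqrt Np^{\nu/4}\delta+p^{\nu/2}a\big).
\]
There are at most $Ne^p\le e^{2p}$ pairs $(h,k)$, so taking the maximum costs a
factor $e^2$.
\end{proof}

\section{A complementary result and its proof}\label{app:C}

As before, the $\xi_n$ are unit vectors of a Hilbert space, with
$\langle\xi_n,\xi_{n'}\rangle=\gamma(n-n')$.

\begin{lemma}\label{le:part}
Let $\nu>2$ and $\eps>0$. For all large $N$ and every $p\in[N]$, the set $[N]$ can
be partitioned into at most $N^\eps p^{\nu/2-1}$ sets such that
\[
\Big\|\sum_nx_n\xi_n\Big\|\ge N^{-\eps}p^{-1/2}\sum_n|x_n|
\]
whenever $x$ is supported on at most $p$ elements of one of them.
\end{lemma}

\begin{proof}
Put $\Lambda=\lceil N^{\eps/(10\nu)}\rceil$ and $\ell=1+\log N$. For
$T\subset[N]$, let $\Gamma_T$ be the Gram matrix of $(\xi_n)_{n\in T}$ and let
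$\Sigma_T=\sum_{n\in T}\xi_n\otimes\xi_n$. They have the same nonzero eigenvalues.

\emph{Step 1: A first coloring.} Color $[N]$ with
$q_1=\lceil K\Lambda^{2\nu}(p\Lambda^{12})^{\nu/2-1}\rceil$ colors so as to
minimize the sum of $|\gamma(n-n')|^\nu$ over pairs of distinct indices of equal
color. Fix a color class $I$. By minimality, each $n\in I$ satisfies
$\sum_{n'\in I\setminus\{n\}}|\gamma(n-n')|^\nu\le K/q_1$. H\"older's inequality
gives
\begin{equation}\label{eq:row}
\sum_{n'\in T\setminus\{n\}}\gamma(n-n')^2\le\Lambda^{-4}
\qquad\text{for }n\in I,\ T\subset I,\ |T|\le p\Lambda^{12}.
\end{equation}
For a subspace $V$, define $\cl(V)=\{n\in I:\|\Pi_V\xi_n\|>\Lambda^{-2}\}$. If
$T\subset\cl(V)$ and $|T|\le p\Lambda^{12}$, then
\[
|T|\Lambda^{-4}\le\tr(\Pi_V\Sigma_T)\le\sqrt{\dim V}\,\|\Gamma_T\|_{\HS}
\le\sqrt{2|T|\dim V}.
\]
So $|T|\le2\Lambda^8\dim V$. For large $N$ it follows that
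\begin{equation}\label{eq:cl}
|\cl(V)|\le s\Lambda^{12}\qquad\text{if }s\le p\text{ and }\dim V\le Cs\Lambda^3 .
\end{equation}

\emph{Step 2: Bad vectors.} Call $x$ bad if it is supported on at most $p$
elements of $I$, $\sum|x_n|=1$, and $w=\sum x_n\xi_n$ satisfies
$\|w\|<\Lambda^{-2}p^{-1/2}$. Fix a bad $x$. Since $\sum_{s\le p}1/s\le\ell$,
there is an $s\le p$ such that the $s$ largest coordinates of $x$ have modulus at
least $t:=1/(s\ell)$. Let $T$ be the set of their indices. For $n\in T$,
\eqref{eq:row} gives $\|w\|\ge|\langle w,\xi_n\rangle|\ge t-\Lambda^{-2}$. Hence
$s>\Lambda$.

Put $k=\lceil s/\Lambda\rceil\le2s/\Lambda$. Let $V_0$ be the span of the $\xi_n$
belonging to the $k$ largest coordinates, and let $x'$ be $x$ with these
coordinates set to zero. Then $\max|x_n'|\le1/k$, and so $\sum x_n'^2\le1/k$.

\emph{Step 3: Test vectors.} Let $V\supset V_0$ be a subspace, and put
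$\Pi=\Pi_V$, $Q=1-\Pi$ and $T'=T\setminus\cl(V)$. We claim that there are $z$ and
$z'$, each a sum of at most $k$ vectors $\pm\xi_n$, such that
$\|Qz\|^2\le6k$, $\|Qz'\|^2\le6k$, and
\begin{equation}\label{eq:test}
\max\{|\langle Qz,\xi_n\rangle|,|\langle Qz',\xi_n\rangle|\}\ge kt/4
\end{equation}
for all $n\in T'$, with at most $C\ell^2\Lambda^{-1/2}s$ exceptions.

Let $T''=\{n\in T':|\langle Qw,\xi_n\rangle|>t/2\}$. For $n\in T''$ choose
$y_n=\pm\xi_n$ with $\langle Qw,y_n\rangle>t/2$. Start from $z'=0$ and, as long as
some $n\in T''$ has $\langle Qz',y_n\rangle<1$, add $y_n$ to $z'$. After $j$
additions, $\|Qz'\|^2\le3j$ and $\langle Qz',w\rangle\ge jt/2$. Therefore
\[
j\le12\|w\|^2/t^2\le12\Lambda^{-4}\ell^2s<k .
\]
So the procedure stops. Since $kt\le1$, \eqref{eq:test} then holds on $T''$.

To construct $z$, draw $n_1,\dots,n_k$ independently with $\PP(n_i=n)=|x_n|$. Put
\[
z=\sum_{i}\sgn(x_{n_i})\xi_{n_i},\qquad
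Y_n=\frac1k\sum_{i:\,n_i\ne n}\sgn(x_{n_i})\langle Q\xi_{n_i},\xi_n\rangle .
\]
Then $\E\|z\|^2\le k+k^2\|w\|^2\le2k$. For $n\in T'\setminus T''$,
\[
|\E Y_n|=\big|\langle Qw,\xi_n\rangle-x_n\|Q\xi_n\|^2\big|
\ge t(1-\Lambda^{-4})-t/2\ge t/3 .
\]
Let $\Sigma'=\sum_n|x_n'|\,\xi_n\otimes\xi_n$. Since $Q$ vanishes on $V_0$,
\eqref{eq:row} gives
\[
k\sum_{n\in T'}\Var Y_n
\le\sum_{n\in T'}\sum_{n'\ne n}|x_{n'}'|\langle Q\xi_{n'},\xi_n\rangle^2
\le2\Lambda^{-4}+2\|\Sigma'\|_{\HS}\|\Pi\Sigma_{T'}\Pi\|_{\HS}.
\]
Again by \eqref{eq:row}, $\|\Sigma'\|_{\HS}^2\le2\sum x_n'^2\le2/k$. The last norm
in the display equals $\|\Gamma'\|_{\HS}$, where $\Gamma'$ is the Gram matrix of
$(\Pi\xi_n)_{n\in T'}$. From $0\preceq\Gamma'\preceq\Gamma_{T'}$ we get
\[
\|\Gamma'\|_{\HS}^2\le\tr(\Gamma'\Gamma_{T'})
\le\tr\Gamma'+\|\Gamma'\|_{\HS}\|\Gamma_{T'}-1\|_{\HS}
\le s\Lambda^{-4}+\sqrt s\,\Lambda^{-2}\|\Gamma'\|_{\HS}.
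\]
Hence $\|\Gamma'\|_{\HS}\le2\sqrt s\,\Lambda^{-2}$, and
$\sum_{n\in T'}\Var Y_n\le C\Lambda^{-1/2}/s$.

By the inequalities of Chebyshev and Markov, there is an outcome with
$\|z\|^2\le6k$ in which at most $C\ell^2\Lambda^{-1/2}s$ indices $n\in T'$ have
$|Y_n-\E Y_n|>t/12$. Every other $n\in T'\setminus T''$ that is not among the $k$
sampled indices satisfies $|\langle Qz,\xi_n\rangle|=k|Y_n|\ge kt/4$. This proves
the claim.

\emph{Step 4: Containers.} Put $I_0=I$. Given $I_j$ and $V_j$, let $V_{j+1}$ be
spanned by $V_j$ and the $s\Lambda^3$ leading eigenvectors of $\Sigma_{I_j}$. Ties
are broken by a fixed rule, and if the rank is smaller we take the whole range.
Since $\tr\Sigma_{I_j}=|I_j|$, the projection $Q$ onto $V_{j+1}^\perp$ satisfies
$\|Q\Sigma_{I_j}Q\|\le|I_j|/(s\Lambda^3)$. Take the test vectors for $V_{j+1}$,
and let $I_{j+1}$ be the set of $n\in I_j$ that satisfy \eqref{eq:test}. Then
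\[
|I_{j+1}|\le\frac{16}{k^2t^2}\cdot12k\cdot\frac{|I_j|}{s\Lambda^3}
\le\frac{192\,\ell^2}{\Lambda^2}|I_j|\le\frac{|I_j|}\Lambda .
\]
So $I_J$ is empty for $J=\lceil10\nu/\eps\rceil+1$.

Each $n\in T$ is removed at some step. At that step it is either one of the
exceptions of Step 3 or an element of $\cl(V_{j+1})\subset\cl(V_J)$. For large
$N$, the set $\cl(V_J)$ therefore contains at least $s/2$ elements of $T$. By
\eqref{eq:cl} it has at most $s\Lambda^{12}$ elements. Given $I$ and $s$, it is
determined by the $k$ indices that define $V_0$ and by the $2J$ test vectors. The
number of possibilities is at most $(2N+1)^{(2J+1)k}\le e^s$.

We have thus found, for each $s\in(\Lambda,p]$, a family of at most $e^s$ sets of
size at most $s\Lambda^{12}$, with the following property. For every bad $x$ there
are an $s$ and a set in the $s$-th family that contains at least $s/2$ elements of
the support of $x$.

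\emph{Step 5: A second coloring.} Color the elements of $I$ independently and
uniformly with $\Lambda^{13}$ colors. The probability that some bad vector has a
support of one color is at most
\[
\sum_{s>\Lambda}e^s\Lambda^{13}\binom{s\Lambda^{12}}{\lceil s/2\rceil}
\Lambda^{-13\lceil s/2\rceil}
\le\Lambda^{13}\sum_{s>\Lambda}\Big(\frac{2e^3}\Lambda\Big)^{s/2}<1 .
\]
For each $I$, choose a coloring for which this does not happen. The total number
of sets is at most
$q_1\Lambda^{13}\le2K\Lambda^{8\nu+1}p^{\nu/2-1}\le N^\eps p^{\nu/2-1}$. Since
$\Lambda^{-2}\ge N^{-\eps}$, the lemma follows.
\end{proof}

\end{document}
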